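\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textbf{The microlocal extension of distributions, an elementary approach.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a linear subspace of $\R^{n+d}$ and $t$ a distribution defined outside $I$, whose rescalings transverse to $I$, suitably normalized, are bounded in a H\"ormander space $\D'_\Gamma$. A theorem of N.~V.~Dang extends $t$ across $I$ and controls the scaling and the wave front set of the extension. We give a short proof of this theorem, for all degrees and all cones $\Gamma$. Every conclusion is read off from one scalar inequality, and the only tools are Taylor's formula in one variable and the Banach--Steinhaus theorem.
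\end{abstract}

\tableofcontents

\section*{Introduction.}

In the causal approach to quantum field theory of Epstein and Glaser~\cite{EG}, a Feynman amplitude is first defined away from a diagonal, and to renormalize it is to extend it across that diagonal. The extended amplitude is then multiplied by other distributions and extended again. On a curved spacetime, this induction requires two pieces of information on each extension: its behaviour under scaling and its wave front set.

When the singular set is a point, the extension of weakly homogeneous distributions was treated by Meyer~\cite{Meyer}. For a submanifold, Brunetti and Fredenhagen~\cite[Theorem 6.9]{BF} controlled the wave front set of the extension when the singular directions become conormal near the submanifold. They used Fourier estimates on dyadic pieces. Chapters 3 and 4 of Dang's thesis~\cite{Dangthesis} study a conormal situation in detail, counterterms included. Dang then removed the conormal hypothesis in~\cite{Dang}; see also the exposition in~\cite{Moro}. Extensions of weakly homogeneous distributions have since been used in stochastic quantization~\cite{BDFT} and on deformations to the normal cone~\cite{Chamoux}.

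The purpose of this paper is to give a simpler proof of the central theorem of~\cite{Dang}. It is a statement on flat space, from which the extension theorems on manifolds of~\cite{Dang} are deduced there by charts and partitions of unity.

\subsection*{Main results.}

Points of $\R^n\times\R^d$ are written $(x,h)$, covectors are written $\zeta=(\xi,\eta)$, and $I=\{h=0\}$. Throughout, $U=U_1\times U_2$ is a product of open sets with $\lambda U_2\subset U_2$ for $0<\lambda\leqslant1$. We suppose $0\in U_2$, since otherwise there is nothing to extend. We write $T^\bullet U=U\times(\R^{n+d}\setminus\{0\})$, $N^*(I)=\{(x,0;0,\eta)\in T^\bullet U\}$ and $\N=\{0,1,2,\dots\}$.

Set $t_\lambda(x,h)=t(x,\lambda h)$. For $\Omega=U$ or $U\setminus I$, the space $E_s(\D'_\Gamma(\Omega))$ consists of the distributions $t$ for which $(\lambda^{-s}t_\lambda)_{0<\lambda\leqslant1}$ is bounded in $\D'_\Gamma(\Omega)$. The topologies are recalled in section~\ref{spaces}. The following is \cite[Theorem 0.6]{Dang}.

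\begin{thm}[Dang]\label{main}
Let $s\in\R$, let $\Gamma\subset T^\bullet U$ be a closed conic set and
\[
\Xi=\{(x,0;\xi,\eta)\mid (x,h;\xi,0)\in\Gamma\text{ for some }h\}.
\]
Take $s'=s$ if $s+d\notin-\N$, and any $s'<s$ if $s+d\in-\N$. Then there is a bounded linear map
\[
t\in E_s(\D'_\Gamma(U\setminus I))\longmapsto\overline t\in E_{s'}(\D'_{\Gamma\cup\Xi\cup N^*(I)}(U))
\]
such that $\overline t=t$ on $U\setminus I$.
\end{thm}

We prove it together with the two refinements found in \cite[Section 3]{Dang}: the cone $\Xi$ can be made smaller, and the loss for $s+d\in-\N$ is only a logarithm. Call \emph{cutoff} a function $\chi\in C^\infty(U_1\times\R^d)$, supported in $U$ and equal to $1$ near $U\cap I$, such that $\supp\chi\cap(X\times\R^d)$ is compact for every compact $X\subset U_1$. For instance, any $\chi(h)\in\D(U_2)$ equal to $1$ near $0$ will do. Set $\psi=-h\cdot\partial_h\chi$ and
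\begin{gather*}
\Xi_\psi=\{(x,0;\xi,\eta)\mid(x,h;\xi,0)\in\Gamma\text{ for some $h$ with }(x,h)\in\supp\psi\},\\
L(\lambda)=\begin{cases}1&\text{if }s+d\notin-\N,\\ 1+|\log\lambda|&\text{if }s+d\in-\N.\end{cases}
\end{gather*}
The compactness condition on $\chi$ makes $\Xi_\psi\cup N^*(I)$ closed in $T^\bullet U$.

\begin{thm}\label{precise}
For every $s\in\R$ and every cutoff $\chi$, there is a linear extension map $t\in E_s(\D'(U\setminus I))\mapsto\overline t\in\D'(U)$ with the following property. If $\Gamma\subset T^\bullet U$ is a closed conic set and $B$ is bounded in $E_s(\D'_\Gamma(U\setminus I))$, then
\[
\widetilde B=\{L(\lambda)^{-1}\lambda^{-s}\,\overline t_\lambda\mid t\in B,\ 0<\lambda\leqslant1\}
\]
is bounded in $\D'_{\Gamma\cup\Xi_\psi\cup N^*(I)}(U)$, and $WF(\overline t)\subset WF(t)\cup\Xi_\psi\cup N^*(I)$ for $t\in B$.
\end{thm}

Theorem~\ref{main} follows because $\Xi_\psi\subset\Xi$ and $\lambda^{s-s'}L(\lambda)$ is bounded on $(0,1]$. The stability of $\Gamma$ by scaling, a standing assumption in~\cite{Dang}, is not needed.

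\paragraph{The idea of the proof.}
We first pair $t$ with the test function, and only afterwards subtract a Taylor polynomial, in a single dilation parameter $\tau$. For test functions $\varphi$ supported near $I$, this gives
\begin{equation}\label{key}
\boxed{\ |\langle\lambda^{-s}\,\overline t_\lambda,\varphi\rangle|\leqslant C\,L(\lambda)\sup_{0<\mu\leqslant1,\ 0\leqslant\tau\leqslant1}|\langle\mu^{-s}t_\mu,\psi\,\partial_\tau^k\varphi_\tau\rangle|\ }
\end{equation}
where $k\in\N$ and $C$ depend only on $s+d$. The right hand side involves $t$ only away from $I$. No norm of $\varphi$ has been taken, so oscillations are retained and we may insert a localized plane wave. If $\varphi$ has frequency $(\xi,\eta)$, then $\varphi_\tau$ has frequency $(\xi,\tau\eta)$. If moreover $\varphi$ is supported very close to $I$, only small values of $\tau$ contribute. Thus $t$ is tested only in directions close to $(\xi,0)$, which is the bound by $\Xi$.

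\paragraph{Relation with earlier proofs.}
Our extension map is the one of~\cite{Dang}, written differently. The continuous partition of unity and the change of scale variable used below come from~\cite{Dangthesis,Dang}, which follow~\cite{Meyer}, and the subtraction of Taylor polynomials goes back to Hadamard's finite part. Testing the pieces of $t$ against plane waves is already the method of~\cite{BF} in the conormal case. What we contribute is the inequality~\eqref{key} and the observation that it contains the whole theorem.

In~\cite{Dang}, $\lambda^{-s}t(x,\lambda h)$ is viewed as a distribution of $(\lambda,x,h)$, multiplied by a Schwartz kernel on a doubled space, and pushed forward. This requires the wave front sets of the kernels of the Taylor polynomial and of the Taylor remainder, and the continuity theorems of~\cite{BDH} for products, pull-backs and push-forwards. The argument is run separately for $\overline t$ and for its rescalings, for $s+d>0$ and for $s+d\leqslant0$, and once more for the counterterms. The proof below uses none of these kernels or theorems, and has a single microlocal estimate which covers all cases.

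\section{The space $E_s(\D'_\Gamma(\Omega))$.}\label{spaces}

\paragraph{Bounded sets of distributions.}
A set $A\subset\D'(\Omega)$ is bounded if $\sup_{u\in A}|\langle u,\varphi\rangle|<\infty$ for each $\varphi\in\D(\Omega)$. By partitions of unity, this is a local property. The Banach--Steinhaus theorem~\cite[Theorem 2.6]{Rudin} then gives, for each compact $K\subset\Omega$, constants $C$ and $m$ such that
\begin{equation}\label{BS}
|\langle u,\varphi\rangle|\leqslant C\|\varphi\|_{C^m}\qquad\text{whenever }u\in A,\ \supp\varphi\subset K.
\end{equation}
In particular, $A$ is uniformly bounded on every bounded subset of $\D(\Omega)$.

\paragraph{Bounded sets with a wave front condition.}
Let $e_\zeta(x,h)=e^{-i(x\cdot\xi+h\cdot\eta)}$. The space $\D'_\Gamma(\Omega)$ of distributions with wave front set in $\Gamma$ carries the seminorms of $\D'(\Omega)$ and the seminorms
\begin{equation}\label{seminorms}
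\sup_{\zeta\in V}\,(1+|\zeta|)^N|\langle u,a\,e_\zeta\rangle|,
\end{equation}
where $N\in\N$, $a\in\D(\Omega)$, and $V$ is a closed cone in $\R^{n+d}\setminus\{0\}$ such that $\supp a\times V$ misses $\Gamma$. By~\eqref{BS}, the bounded sets are the same whether $\D'(\Omega)$ has its weak topology or, as in~\cite{BDH,Dang}, its strong topology.

\begin{defi}
Let $O\subset\Omega$ be open and $V$ a cone. A set $A\subset\D'(\Omega)$ is \emph{rapidly decreasing} on $O\times V$ if, for every $N$, the set
\[
\{(1+|\zeta|)^Ne_\zeta u\mid u\in A,\ \zeta\in V\}
\]
is bounded in $\D'(O)$. A point of $T^\bullet\Omega$ is \emph{regular} for $A$ if it has a neighborhood $O\times V$ on which $A$ is rapidly decreasing.
\end{defi}

A regular point lies outside $WF(u)$ for every $u\in A$. By~\eqref{seminorms}, a bounded subset of $\D'_\Gamma(\Omega)$ is rapidly decreasing on every $O\times V$ which misses $\Gamma$, with $V$ closed. The converse is a standard compactness argument, which we include in the appendix.

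\begin{lemm}\label{local}
If $A$ is bounded in $\D'(\Omega)$ and every point of $T^\bullet\Omega\setminus\Gamma$ is regular for $A$, then $A$ is bounded in $\D'_\Gamma(\Omega)$.
\end{lemm}

\paragraph{Scaling.}
Test functions are extended by zero, and $\varphi_\tau(x,h)=\varphi(x,\tau h)$ for every $\tau\geqslant0$. If $\Omega$ is stable under the contractions $(x,h)\mapsto(x,\lambda h)$, $0<\lambda\leqslant1$, distributions on $\Omega$ are rescaled by $\langle t_\lambda,\varphi\rangle=\lambda^{-d}\langle t,\varphi_{1/\lambda}\rangle$. The seminorms of $E_s(\D'_\Gamma(\Omega))$ are $\sup_\lambda p(\lambda^{-s}t_\lambda)$, for $p$ a continuous seminorm of $\D'_\Gamma(\Omega)$. Hence $B$ is bounded in $E_s(\D'_\Gamma(\Omega))$ exactly when
\[
B_s=\{\mu^{-s}t_\mu\mid t\in B,\ 0<\mu\leqslant1\}
\]
is bounded in $\D'_\Gamma(\Omega)$. For $\Gamma=T^\bullet\Omega$ we write $E_s(\D'(\Omega))$.

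\section{Construction of the extension.}\label{construction}

Wave front sets play no role in this section. We fix $t\in E_s(\D'(U\setminus I))$, set $\sigma=s+d$, and let $k$ be the least element of $\N$ with $\sigma+k>0$.

\paragraph{The partition of unity.}
Since $\mu\,\partial_\mu\chi_{1/\mu}=\psi_{1/\mu}$, we have
\begin{equation}\label{partition}
\int_0^1\psi_{1/\mu}\,\frac{d\mu}\mu=\chi\qquad\text{outside }I.
\end{equation}
For compact $X\subset U_1$, the set $S_X=\supp\psi\cap(X\times\R^d)$ is a compact subset of $U\setminus I$. Let $U'\subset U$ be the set of points $(x,h)$ such that $\chi=1$ near the segment from $(x,0)$ to $(x,h)$. It is an open neighborhood of $U\cap I$, stable under contractions, on which $\psi=0$. As $U=U'\cup(U\setminus I)$, it is enough to construct the extension on $U'$ and glue it to $t$.

\paragraph{Reduction to one variable.}
For $\varphi\in\D(U')$, $0<\mu\leqslant1$ and $\tau\geqslant0$, set
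\begin{equation}\label{deff}
f_\mu(\tau)=\langle\mu^{-s}t_\mu,\psi\,\varphi_\tau\rangle=\mu^{-\sigma}\langle t,\psi_{1/\mu}\,\varphi_{\tau/\mu}\rangle.
\end{equation}
All the functions $\psi\varphi_\tau$ are supported in $S_X$, where $X$ is the projection of $\supp\varphi$ on $U_1$. So $f_\mu(\tau)$ is smooth in $(\mu,\tau)$, up to $\tau=0$, and can be differentiated under the bracket. Moreover
\begin{equation}\label{vanish}
f_\mu(\tau)=0\qquad\text{for }\tau\geqslant1,
\end{equation}
because $(x,\tau h)\in U'$ then implies $(x,h)\in U'$, hence $\psi(x,h)=0$.

Let $Rf(\tau)=f(\tau)-\sum_{j<k}f^{(j)}(0)\,\tau^j/j!$ be the Taylor remainder, so that $Rf=f$ if $k=0$. We define
\begin{equation}\label{defext}
\langle\overline t,\varphi\rangle=\int_0^1\mu^\sigma\,(Rf_\mu)(\mu)\,\frac{d\mu}\mu .
\end{equation}

\begin{prop}\label{keyprop}
Formula~\eqref{defext} defines a distribution $\overline t\in\D'(U')$, linear in $t$ and equal to $t$ on $U'\setminus I$. It satisfies~\eqref{key} for all $\varphi\in\D(U')$ and $0<\lambda\leqslant1$.
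\end{prop}

\begin{proof}
\textbf{Step 1, Taylor's formula.}
The supremum in~\eqref{key} is $M=\sup_{\mu,\tau}|f_\mu^{(k)}(\tau)|$. By~\eqref{BS}, for $\varphi$ supported in a fixed compact set,
\begin{equation}\label{finite}
M\leqslant C_1\sup_{0\leqslant\tau\leqslant1}\|\psi\,\partial_\tau^k\varphi_\tau\|_{C^m}\leqslant C_2\|\varphi\|_{C^{m+k}}.
\end{equation}
If $k\geqslant1$, Taylor's formula and~\eqref{vanish} give
\[
Rf_\mu(\tau)=\int_0^{\min(\tau,1)}\frac{(\tau-r)^{k-1}}{(k-1)!}\,f_\mu^{(k)}(r)\,dr.
\]
Hence $|Rf_\mu(\tau)|\leqslant M\tau^k$ for $\tau\leqslant1$, and $|Rf_\mu(\tau)|\leqslant kM\tau^{k-1}$ for $\tau\geqslant1$. By~\eqref{vanish}, these two bounds also hold for $k=0$. Therefore
\begin{equation}\label{integral}
\int_0^{1/\lambda}\tau^\sigma|Rf_{\lambda\tau}(\tau)|\,\frac{d\tau}\tau
\leqslant M\Big(\frac1{\sigma+k}+k\int_1^{1/\lambda}\tau^{\sigma+k-1}\,\frac{d\tau}\tau\Big)\leqslant C\,L(\lambda)\,M.
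\end{equation}
Indeed, when $k\geqslant1$ its minimality gives $\sigma+k-1\leqslant0$, with equality exactly when $\sigma\in-\N$.

\textbf{Step 2, the extension.}
By~\eqref{integral} for $\lambda=1$ and~\eqref{finite}, the integral~\eqref{defext} converges and defines a distribution, which is linear in $t$. If $\supp\varphi$ misses $I$, then $\psi\varphi_\tau=0$ for small $\tau$. So $Rf_\mu=f_\mu$, the integrand vanishes for small $\mu$, and~\eqref{deff} and~\eqref{partition} give
\[
\langle\overline t,\varphi\rangle=\int_0^1\langle t,\psi_{1/\mu}\,\varphi\rangle\,\frac{d\mu}\mu=\langle t,\chi\varphi\rangle=\langle t,\varphi\rangle.
\]

\textbf{Step 3, scaling.}
Replacing $\varphi$ by $\varphi_{1/\lambda}$ replaces $f_\mu(\tau)$ by $f_\mu(\tau/\lambda)$, and $R$ commutes with dilations of $\tau$. Thus
\[
\langle\lambda^{-s}\,\overline t_\lambda,\varphi\rangle
=\int_0^1\Big(\frac\mu\lambda\Big)^{\sigma}(Rf_\mu)\Big(\frac\mu\lambda\Big)\frac{d\mu}\mu
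=\int_0^{1/\lambda}\tau^\sigma\,Rf_{\lambda\tau}(\tau)\,\frac{d\tau}\tau,
\]
and~\eqref{key} follows from~\eqref{integral}.
\end{proof}

\section{The extension theorem.}

\subsection{The general case.}

We now prove Theorem~\ref{precise}, and with it Theorem~\ref{main}, for the map $t\mapsto\overline t$ of section~\ref{construction}. The hypothesis is that $B_s$ is bounded in $\D'_\Gamma(U\setminus I)$.

\begin{proof}[Proof of Theorem~\ref{precise}]
\textbf{Step 1, reduction to a point above $I$.}
On $U\setminus I$ we have $\overline t_\lambda=t_\lambda$, and $L\geqslant1$, so $\widetilde B$ is bounded in $\D'_\Gamma(U\setminus I)$. It is bounded in $\D'(U')$ by~\eqref{key} and~\eqref{finite}, whose constants are uniform for $t\in B$. Hence it is bounded in $\D'(U)$. By Lemma~\ref{local}, both conclusions will follow if we show that every point
\[
(x_0,0;\xi_0,\eta_0)\in T^\bullet U\setminus(\Xi_\psi\cup N^*(I))
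\]
is regular for $\widetilde B$.

\textbf{Step 2, choice of neighborhoods.}
At such a point $\xi_0\neq0$, and $\Gamma$ misses the compact set $S_{\{x_0\}}\times\{(\xi_0,0)\}$. Being closed and conic, $\Gamma$ misses $O\times V$ for some open set $O\subset U\setminus I$ containing $S_{\{x_0\}}$ and some closed conic neighborhood $V$ of $(\xi_0,0)$. So $B_s$ is rapidly decreasing on $O\times V$.

By compactness, there are a compact neighborhood $X\subset U_1$ of $x_0$ with $S_X\subset O$, and $c>0$ with $|h|\geqslant c$ on $S_X$. By continuity and homogeneity, there are a conic neighborhood $V'$ of $(\xi_0,\eta_0)$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{cones}
(\xi,\tau\eta)\in V\quad\text{and}\quad|\xi|\geqslant\varepsilon|\zeta|\qquad\text{for }\zeta=(\xi,\eta)\in V',\ 0\leqslant\tau\leqslant\varepsilon.
\end{equation}
Set $O'=\{(x,h)\in U'\mid x\in\operatorname{int}X,\ |h|<c\varepsilon\}$.

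\textbf{Step 3, plane waves.}
Fix $a\in\D(O')$ and take $\varphi=a\,e_\zeta$ with $\zeta\in V'$. Then $\varphi_\tau=a_\tau\,e_{(\xi,\tau\eta)}$, so
\[
\psi\,\partial_\tau^k\varphi_\tau=(1+|\zeta|)^k\,b_{\tau,\zeta}\;e_{(\xi,\tau\eta)},
\qquad
b_{\tau,\zeta}=\psi\,\Big(\frac{\partial_\tau-ih\cdot\eta}{1+|\zeta|}\Big)^ka_\tau .
\]
For $0\leqslant\tau\leqslant1$ and $\zeta\in V'$, the functions $b_{\tau,\zeta}$ are supported in $S_X$, and each of their derivatives is bounded independently of $(\tau,\zeta)$. They thus form a bounded subset of $\D(O)$.

If $\tau\geqslant\varepsilon$, then $b_{\tau,\zeta}=0$, because $|\tau h|\geqslant c\varepsilon$ on $S_X$. If $\tau\leqslant\varepsilon$, then~\eqref{cones} applies. The rapid decrease of $B_s$ on $O\times V$ is uniform on bounded subsets of $\D(O)$ by~\eqref{BS}, so for every $N$ and all $u\in B_s$,
\[
|\langle u,b_{\tau,\zeta}\,e_{(\xi,\tau\eta)}\rangle|\leqslant C_N(1+|\xi|)^{-N}\leqslant C_N\,\varepsilon^{-N}(1+|\zeta|)^{-N}.
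\]
Inserting this in~\eqref{key}, we obtain
\[
|\langle L(\lambda)^{-1}\lambda^{-s}\,\overline t_\lambda,a\,e_\zeta\rangle|\leqslant C\,C_N\,\varepsilon^{-N}(1+|\zeta|)^{k-N}
\]
for all $t\in B$, $0<\lambda\leqslant1$ and $\zeta\in V'$. Since $a$ and $N$ are arbitrary, $\widetilde B$ is rapidly decreasing on the neighborhood $O'\times V'$ of $(x_0,0;\xi_0,\eta_0)$.
\end{proof}

\subsection{The conormal case.}

The case used in renormalization, that of~\cite{BF} and \cite[Theorem 3.5]{Dang}, follows by a choice of cutoff, as in~\cite{Dang}.

\begin{coro}
If the part of $\Gamma$ above $I$ is contained in $N^*(I)$, then Theorem~\ref{main} holds with $\Xi$ omitted, and $WF(\overline t)\subset WF(t)\cup N^*(I)$.
\end{coro}

\begin{proof}
The set $F=\{(x,h)\mid(x,h;\xi,0)\in\Gamma\text{ for some $\xi$ with }|\xi|=1\}$ is closed in $U$ and misses $I$. Choose a cutoff whose support misses $F$. Then $\Xi_\psi=\emptyset$ and Theorem~\ref{precise} applies.
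\end{proof}

\section{Appendix.}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $a$ and $V$ be as in~\eqref{seminorms}, and let $z\in\supp a$. Every point of $\{z\}\times V$ is regular, and the unit vectors of $V$ form a compact set. So $\{z\}\times V$ is covered by finitely many sets $O_j\times V_j$, with $z\in O_j$, on which $A$ is rapidly decreasing. Then $A$ is rapidly decreasing on $(\bigcap_jO_j)\times V$. Since boundedness in $\D'$ is local, $A$ is rapidly decreasing on $O\times V$ for some open set $O\supset\supp a$. Testing against $a$ shows that the seminorms~\eqref{seminorms} are bounded on $A$.
\end{proof}

\end{document}
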